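\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Auslander-Reiten sequences in preabelian categories]{A short proof of the
characterisation of Auslander-Reiten sequences in preabelian and Krull-Schmidt
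categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Shah's characterisation of
Auslander-Reiten sequences among the stable exact sequences of a preabelian
category. It uses one pushout diagram and its dual, and needs no extension groups,
exact structure or five lemma. The assumptions that the category be skeletally small
and quasi-abelian are removed, and the Krull-Schmidt assumption is used in only one
implication. Finally, we show by an example that this implication fails in a general
quasi-abelian category.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Almost split sequences, or \emph{Auslander-Reiten sequences}, go back to
\cite{AR3}. Their usefulness owes much to the number of ways in which they can be
recognised. A short exact sequence $X\overset{f}{\to}Y\overset{g}{\to}Z$ of finitely
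generated modules over an artin algebra is an Auslander-Reiten sequence as soon as
one of $f,g$ is minimal almost split, or one of them is almost split and the opposite
end-term has local endomorphism ring, or both are irreducible (see \cite{AR4},
\cite[Ch.~V]{ARS} and \cite[Thm.~IV.1.13]{ASS}). Shah extended these criteria to
skeletally small, quasi-abelian, Krull-Schmidt categories, and extended those
involving a local endomorphism ring to stable exact sequences in any skeletally
small, preabelian category \cite[Thm.~4.19]{Shah}. In this article we prove his
theorem directly from the definitions, and under fewer hypotheses (see Theorem
\ref{thm:main}).

The proof in \cite{Shah} follows the classical pattern and depends on three
auxiliary results. The first detects when an endomorphism of a non-split sequence is
invertible \cite[Prop.~3.24]{Shah}. It uses a five lemma and the module structure on
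$\Ext^{1}$ due to Richman and Walker \cite{RW} and Cooper \cite{Cooper}. The second
says that the kernel of an irreducible stable cokernel is indecomposable
\cite[Prop.~3.28]{Shah}, and uses minimal elements of $\Ext^{1}$. The third is a
criterion for irreducibility \cite[Prop.~3.8]{Shah}. The last two also draw on
Rump's theory of semi-abelian and quasi-abelian categories \cite{Rump}.

Another route to most of the theorem passes through exact categories. Sieg and Wegner
showed that the stable exact sequences of a preabelian category form an exact
structure \cite[Thm.~3.3]{SW}. Liu, Ng and Paquette observed in \cite[\S 2]{LNP}
that the argument of \cite[Lem.~2.13, Thm.~2.14]{AR4} works in an exact category,
and the criteria involving minimality can be found in \cite[Prop.~2.3]{DRSS} and,
for modules over any ring, in \cite[\S II.4]{Aus}. See also \cite[\S 2]{INP} and
\cite{LN} for extriangulated and tri-exact categories. On this route one has to
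verify the axioms of an exact category before the argument begins, and the
treatments in \cite{LNP}, \cite{INP} and \cite{LN} then work with an extension
bifunctor.

We need none of this machinery. Minimality of $g$ is obtained first, by writing down
an inverse. Once it is available, a single pushout shows that $f$ is left almost
split, and duality completes a cycle of implications. Thus, no endomorphism of a
sequence has to be analysed, and no end-term has to be proved indecomposable
separately. The same pushout deals with the case of two irreducible morphisms. The
ingredients are classical, and we credit each where it appears. Our contribution is
to arrange them so that the whole proof uses only universal properties and the
definition of a local ring.

We fix terminology in \S\ref{sec:prelims} and give the proof in \S\ref{sec:main}. In
\S\ref{sec:example} we construct a short exact sequence of irreducible morphisms in
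a quasi-abelian category that is not an Auslander-Reiten sequence. This shows that
the one remaining use of the Krull-Schmidt hypothesis cannot simply be dropped.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelims}

\subsection{Preabelian categories}

Throughout, $\CA$ is a \emph{preabelian} category, that is, an additive category with
all kernels and cokernels. In particular, $\CA$ has pushouts and pullbacks. A
\emph{section} is a morphism with a left inverse, and a \emph{retraction} is a
morphism with a right inverse. A sequence $X\overset{f}{\to}Y\overset{g}{\to}Z$ is
\emph{short exact} if $f$ is a kernel of $g$ and $g$ is a cokernel of $f$. We need
only the following part of the usual Splitting Lemma.

\begin{lem}\label{lem:split}
In a short exact sequence $X\overset{f}{\to}Y\overset{g}{\to}Z$, the morphism $f$ is
a section if and only if $g$ is a retraction.
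\end{lem}

\begin{proof}
If $gj=1_{Z}$, then $g(1_{Y}-jg)=0$, so $1_{Y}-jg=fp$ for some $p\colon Y\to X$.
Hence $f=fpf$, and $pf=1_{X}$ as $f$ is monic. The converse is dual.
\end{proof}

\begin{defn}\label{def:stable}\cite[p.~524]{RW}
Let $\xi\colon X\overset{f}{\to}Y\overset{g}{\to}Z$ be short exact. Each morphism
$u\colon X\to U$ gives a commutative diagram
\begin{equation}\label{eq:pushout}
\begin{tikzcd}[column sep=1.3cm]
X\arrow{r}{f}\arrow{d}[swap]{u} & Y\arrow{r}{g}\arrow{d}{b} & Z\arrow[equal]{d}\\
U\arrow{r}{f'} & E\arrow{r}{g'} & Z
\end{tikzcd}
\end{equation}
in which the left square is a pushout, and $g'$ is determined by $g'b=g$ and
$g'f'=0$. We call $\xi$ \emph{stable exact} if the lower row is short exact for every
$u$, and the dual condition holds for the pullback along every morphism to $Z$.
\end{defn}

The category $\CA$ is \emph{quasi-abelian} if pushouts of kernels are kernels and
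pullbacks of cokernels are cokernels. In that case every short exact sequence is
stable (see \cite[Rem.~3.19]{Shah}), although our proof does not use this fact.

\subsection{Almost split and irreducible morphisms}

A ring is \emph{local} if it has a unique maximal right ideal. This condition is
left-right symmetric, and implies that $a$ or $1-a$ is a unit for each element $a$
(see \cite[Thm.~19.1]{Lam}). Hence, $0$ and $1$ are the only idempotents of a local
ring. We call $\CA$ \emph{Krull-Schmidt} if each of its objects is a finite direct
sum of objects with local endomorphism rings.

\begin{defn}\cite[\S 2]{AR4}
A morphism $g\colon Y\to Z$ is called:
\begin{enumerate}[(i)]
\item \emph{right almost split} if it is not a retraction, and every non-retraction
with codomain $Z$ factors through it;
\item \emph{right minimal} if every $v\in\End_{\CA}Y$ with $gv=g$ is an automorphism;
\item \emph{minimal right almost split} if both (i) and (ii) hold; and
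\item \emph{irreducible} if it is neither a section nor a retraction, and whenever
$g=hb$ either $h$ is a retraction or $b$ is a section.
\end{enumerate}
The left-hand versions of (i)--(iii) are obtained by passing to $\CA^{\op}$.
\end{defn}

\begin{defn}\label{def:AR}
A short exact sequence $X\overset{f}{\to}Y\overset{g}{\to}Z$ is an
\emph{Auslander-Reiten sequence} if $f$ is minimal left almost split and $g$ is
minimal right almost split.
\end{defn}

For short exact sequences this agrees with \cite[Def.~4.6]{Shah}, since the weak
exactness required there is automatic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auslander-Reiten theory in preabelian and Krull-Schmidt
categories}\label{sec:main}

In this section, $\xi\colon X\overset{f}{\to}Y\overset{g}{\to}Z$ is a stable exact
sequence in $\CA$. Note that $\xi$ is also stable exact in $\CA^{\op}$, with the
roles of $f$ and $g$ exchanged, and that $\CA^{\op}$ is Krull-Schmidt if $\CA$ is.
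Therefore, we may use the dual of anything we prove.

Part (i) of the first lemma is \cite[Lem.~2.3]{AR4}. Part (ii) is also known (compare
\cite[\S 2]{Krause} and \cite[Lem.~2.3]{LN}), and we prove it with the formula for
the inverse of $1-fs$ that is usually attributed to Jacobson.

\begin{lem}\label{lem:local}
The following statements hold.
\begin{enumerate}[\upshape(i)]
\item If $g$ is right almost split, then $\End_{\CA}Z$ is local.
\item If $\End_{\CA}X$ is local and $f$ is not a section, then $g$ is right minimal.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The endomorphisms of $Z$ that factor through $g$ form a right ideal, which is
proper as $g$ is not a retraction. It contains every proper right ideal, because the
elements of such an ideal are non-retractions.

(ii) Suppose $gv=g$. As $f$ is a kernel of $g$, we have $v=1_{Y}-fs$ for some
$s\colon Y\to X$. Since $f$ is not a section, $sf$ is not a unit of $\End_{\CA}X$, so
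$1_{X}-sf$ has an inverse $a$. Then $1_{Y}+fas$ is inverse to $v$, because
\[
v(1_{Y}+fas)=v+f(1_{X}-sf)as=1_{Y}=v+fa(1_{X}-sf)s=(1_{Y}+fas)v.\qedhere
\]
\end{proof}

The next lemma is the standard reason why minimal almost split morphisms are
irreducible (see \cite[Thm.~2.4]{AR4}). We also record that the left inverse it
produces is compatible with the morphisms to $Z$.

\begin{lem}\label{lem:retract}
Suppose $g$ is minimal right almost split and $g=hb$, where $h$ is not a retraction.
Then there is a morphism $t$ with $gt=h$ and $tb=1_{Y}$.
\end{lem}

\begin{proof}
Write $h=gt_{0}$ and put $v=t_{0}b$. Then $gv=g$, so $v$ is an automorphism and
$gv^{-1}=g$. Take $t=v^{-1}t_{0}$.
\end{proof}

Stability enters the proof only through the following familiar observation.

\begin{lem}\label{lem:pushout}
If $u\colon X\to U$ does not factor through $f$, then the morphism $g'$ in
\eqref{eq:pushout} is not a retraction.
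\end{lem}

\begin{proof}
Otherwise $f'$ has a left inverse $p$ by Lemma \ref{lem:split}, and $u=pf'u=(pb)f$.
\end{proof}

We can now prove the main result. The reduction to indecomposable objects in the last
step is taken from the proofs of \cite[Thm.~IV.1.13]{ASS} and
\cite[Thm.~4.19]{Shah}, but no criterion for irreducibility is needed.

\begin{thm}\label{thm:main}
For a stable exact sequence $\xi\colon X\overset{f}{\to}Y\overset{g}{\to}Z$ in a
preabelian category $\CA$, consider the following conditions.
\begin{enumerate}[\upshape(i)]
\item $\xi$ is an Auslander-Reiten sequence.
\item $g$ is right almost split and $\End_{\CA}X$ is local.
\item $f$ is left almost split and $\End_{\CA}Z$ is local.
\item $f$ is minimal left almost split.
\item $g$ is minimal right almost split.
\item Both $f$ and $g$ are irreducible.
\end{enumerate}
Conditions \textup{(i)--(v)} are equivalent and imply \textup{(vi)}. If $\CA$ is
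Krull-Schmidt, then all six are equivalent.
\end{thm}

\begin{proof}
By Lemma \ref{lem:split}, under any one of the six conditions $f$ is not a section
and $g$ is not a retraction.

(ii) $\Rightarrow$ (v). This is Lemma \ref{lem:local} (ii).

(v) $\Rightarrow$ (iii). The ring $\End_{\CA}Z$ is local by Lemma \ref{lem:local}
(i). Suppose $u\colon X\to U$ does not factor through $f$; we must show that $u$ is a
section. In \eqref{eq:pushout} we have $g=g'b$, and $g'$ is not a retraction by Lemma
\ref{lem:pushout}. So Lemma \ref{lem:retract} gives $t\colon E\to Y$ with $gt=g'$ and
$tb=1_{Y}$. As $gtf'=g'f'=0$, we have $tf'=fr$ for some $r\colon U\to X$. Then
\[
fru=tf'u=tbf=f,
\]
and $ru=1_{X}$ because $f$ is monic.

Dually, (iii) $\Rightarrow$ (iv) $\Rightarrow$ (ii). Hence, (ii)--(v) are equivalent.
They are also equivalent to (i), which is the conjunction of (iv) and (v).

(i) $\Rightarrow$ (vi). If $g$ were a section, then $gf=0$ would give $f=0$, so $X=0$
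and $f$ would be a section. Thus, $g$ is neither a section nor a retraction, and it
is irreducible by Lemma \ref{lem:retract}. Dually, $f$ is irreducible.

(vi) $\Rightarrow$ (ii), when $\CA$ is Krull-Schmidt. We show that every non-section
$u\colon X\to U$ factors through $f$. The components of $u$ with respect to a finite
direct sum decomposition of $U$ are non-sections, and it is enough to factor each of
them. So we may assume $\End_{\CA}U$ is local. Suppose $u$ does not factor through
$f$, and form \eqref{eq:pushout}. Since $g=g'b$ is irreducible, Lemma
\ref{lem:pushout} shows that $b$ has a left inverse $q$. Putting $w=qf'$, we obtain
\[
f=qbf=qf'u=wu.
\]
Since $f$ is irreducible and $u$ is not a section, $w$ has a right inverse $j$. Now
$Y\neq0$, as $f$ is not a retraction, so $jw$ is a non-zero idempotent of the local
ring $\End_{\CA}U$. Therefore, $jw=1_{U}$ and $u=jwu=jf$, a contradiction. Hence, $f$
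is left almost split, and dually $g$ is right almost split. Finally, $\End_{\CA}X$ is
local by the dual of Lemma \ref{lem:local} (i).
\end{proof}

\begin{rem}
Theorem \ref{thm:main} contains \cite[Thm.~4.19]{Shah}. That result gives the
equivalence of (i)--(iii) when $\CA$ is skeletally small, and the equivalence of
(i)--(vi) when $\CA$ is, in addition, quasi-abelian and Krull-Schmidt.
\end{rem}

\begin{rem}
For the last implication it suffices that each object of $\CA$ be a finite direct sum
of indecomposables. Indeed, the retraction $w$ gives $U\cong Y\oplus\Ker w$ with
$Y\neq0$, so $w$ is an isomorphism if $U$ is indecomposable.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example from operator theory}\label{sec:example}

We close by showing that condition (vi) of Theorem \ref{thm:main} does not imply the
others in an arbitrary skeletally small, quasi-abelian category. We are not aware of
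an earlier example of this. The idea is to take the Auslander-Reiten sequence of the
quiver $1\to0$ and regard it as a sequence of representations in Hilbert spaces.

\begin{example}\label{exa:hilbert}
Let $\CH$ be the category of separable real Hilbert spaces and bounded linear maps.
It is preabelian, the cokernel of a map being the quotient by the closure of its
image. Closed subspaces have orthogonal complements, so the kernels in $\CH$ are
exactly the sections and the cokernels are exactly the retractions. As pushouts of
sections are sections, and dually, $\CH$ is quasi-abelian.

Let $\CA$ be the category whose objects are the morphisms $\phi\colon H_{1}\to H_{0}$
of $\CH$, and whose morphisms are commutative squares. It is skeletally small, and its
kernels, cokernels, pushouts and pullbacks are computed componentwise. A morphism is a
kernel precisely when it is a kernel of its cokernel, and this can be tested on
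components. Dually for cokernels. Hence, $\CA$ is quasi-abelian. Set
\[
X=(0\to\BR),\qquad Y=(\BR\overset{1}{\to}\BR),\qquad Z=(\BR\to0),
\]
and let $f\colon X\to Y$ and $g\colon Y\to Z$ have the identity of $\BR$ as their only
non-zero component. The sequence $\xi\colon X\overset{f}{\to}Y\overset{g}{\to}Z$ is
split exact in each component, so it is stable exact. For an object
$U=(\phi\colon H_{1}\to H_{0})$, morphisms are described as follows, where $H^{*}$
denotes the space of bounded functionals on $H$.
\[
\begin{array}{ll@{\qquad\quad}ll}
X\to U\colon & x\in H_{0}, & U\to X\colon & \lambda\in H_{0}^{*}\text{ with }\lambda\phi=0,\\[2pt]
Y\to U\colon & y\in H_{1}, & U\to Y\colon & \lambda\in H_{0}^{*},\\[2pt]
Z\to U\colon & y\in H_{1}\text{ with }\phi(y)=0, & U\to Z\colon & \mu\in H_{1}^{*}.
\end{array}
\]
In particular, there are no non-zero morphisms $Y\to X$ or $Z\to Y$, so neither $f$
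nor $g$ is a section or a retraction.

A factorisation of $f$ through $U$ is a pair $x\colon X\to U$,
$\lambda\colon U\to Y$ with $\lambda(x)=1$. If $\lambda\phi=0$, then $\lambda$ also
defines a morphism $U\to X$, which is a left inverse of $x$. Otherwise, there is
$y\in H_{1}$ with $\lambda\phi(y)=1$, and $y\colon Y\to U$ is a right inverse of
$\lambda$. Thus, $f$ is irreducible.

A factorisation of $g$ through $U$ is a pair $y\colon Y\to U$, $\mu\colon U\to Z$ with
$\mu(y)=1$. If $\phi(y)=0$, then $y$ also defines a morphism $Z\to U$, which is a
right inverse of $\mu$. Otherwise, there is $\lambda\in H_{0}^{*}$ with
$\lambda\phi(y)=1$, and $\lambda\colon U\to Y$ is a left inverse of $y$. Thus, $g$ is
irreducible.

Now take $H_{1}=H_{0}=\ell^{2}$ and $\phi((y_{n})_{n\geq1})=(y_{n}/n)_{n\geq1}$, and
consider the morphism $x=(1/n)_{n\geq1}\colon X\to U$. The image of $\phi$ is dense,
so every morphism $U\to X$ is zero and $x$ is not a section. If $x$ factored through
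$f$, then we would have $x=\phi(y)$ for some $y\in\ell^{2}$, which is impossible
since $(1,1,\ldots)\notin\ell^{2}$. Therefore, $f$ is not left almost split, and $\xi$
is not an Auslander-Reiten sequence.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
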